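\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\ov}{\overline}
\newcommand{\est}{{\sf est}}
\newcommand{\Det}{{\sf Det}}
\newcommand{\UIF}{{\sf UIF}}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{Short Proofs for General Uniform Interpolation in Theory Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for General Uniform Interpolation}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Sofronie-Stokkermans' theorem that symbol
elimination computes general uniform interpolants in local theory
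extensions. We also prove from first principles its main application,
general uniform interpolation for extensions of convex, equality
interpolating theories with quantifier elimination by uninterpreted
functions. Both proofs fix the consequence to be derived and then
reinterpret some symbols in a given model. They use no partial models,
embeddings, compactness or combination theorems, and they need fewer
hypotheses than the original proofs.
\end{abstract}

\section{Introduction}

The subject of this paper is the correctness of symbol elimination as a
means of computing uniform interpolants in theory extensions.

A uniform interpolant of a ground formula is its strongest ground
consequence among those which avoid certain symbols. Gulwani and
Musuvathi \cite{GM} used such formulae in verification under the name of
covers. For uninterpreted functions their existence was proved in
\cite{CGGMR21}, and simpler algorithms were given in \cite{GGK}. A
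combination theorem for convex theories was proved in \cite{CGGMR22}.
These results concern the removal of constants.

Sofronie-Stokkermans \cite{S25} introduced \emph{general} uniform
interpolants, in which function symbols are removed too. Her main theorem
\cite[Thm.~7]{S25} says that hierarchical symbol elimination computes them
in local extensions whose axioms do not mix shared and eliminated
functions, provided that the arguments of shared functions are kept. Its
main application \cite[Thm.~10]{S25} removes these arguments as well, for
suitable extensions with uninterpreted functions.

The proofs in \cite{S25} extend a model of the proposed interpolant to a
model of the input. For the first theorem, a partial structure is built
and then completed, using the result that locality implies embeddability
of partial models. The second theorem relies in addition on the
combination theorem of \cite{CGGMR22}, and through it on uniform
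interpolation for uninterpreted functions.

Such an extension takes care of all consequences $\theta$ of the input at
once. It is easier to treat one $\theta$ at a time, because $\theta$
contains only finitely many terms. We obtain the following results.
\begin{itemize}
\item We prove \cite[Thm.~7]{S25} by one application of the definition of
locality, to the input together with $\neg\theta$
(Theorem~\ref{thm:main}). The linearity hypotheses are not needed.
\item We prove \cite[Thm.~10]{S25} by one induction on the number of
applications of shared functions (Theorem~\ref{thm:uif}). The base theory
need not be universal or stably infinite.
\end{itemize}

Several ingredients are known. Algorithm~\ref{alg} is that of \cite{S25},
adapted there from \cite{S18}. Lemma~\ref{lem:alg} is Ackermann's reduction
\cite{Ack}, read as second-order quantifier elimination; compare
\cite[Sect.~2.2]{GGK} and \cite[Sect.~6]{S26}. Applying locality to both
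sides of an entailment and then separating the instances is the approach
of \cite{S08} to ordinary interpolation. The formulae $\Det_d$ in
Section~\ref{sec:const}, and the way terms are extracted from them, come
from \cite{CGGMR22}. Lemma~\ref{lem:avoid} is a finite version, inside one
model, of an extension lemma in that paper. The idea of defining free
functions at new points goes back to Winkler \cite{Win}. Our contribution
is an arrangement of these ideas in which no model is ever extended. We
prove every ingredient that we use.

\smallskip\noindent
\emph{Outline:} Sections~\ref{sec:prelim} and~\ref{sec:gui} contain the
definitions, Section~\ref{sec:main} the proofs, and
Section~\ref{sec:concl} our conclusions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logical Theories}

Signatures may be many-sorted, and all equations are understood to be
well-sorted. We write $F\models_\T F'$ if $F\to F'$ holds in every model of
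$\T$ under every assignment. Finite sets of formulae are identified with
their conjunctions. If $E$ is a set of symbols, an \emph{$E$-variant} of a
structure $\A$ is a structure with the same universe which agrees with
$\A$ on all symbols outside $E$.

Throughout, $\T_0$ is a theory with signature $\Pi_0$. We use three
properties.
\begin{description}
\item[Quantifier elimination.] Modulo $\T_0$, every $\Pi_0$-formula is
equivalent to a quantifier-free one (possibly $\top$ or $\bot$) with no
new free variables.
\item[Convexity.] If a conjunction of $\Pi_0$-literals entails, modulo
$\T_0$, a nonempty disjunction of equations between variables, then it
entails one of them.\footnote{The preliminaries of \cite{S25} have
``atoms'' in place of ``literals''. The proof of Theorem~10 there applies
the combination theorem of \cite{CGGMR22}, which assumes convexity for
literals. We therefore use this standard meaning.}
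\item[Equality interpolation.] Let $\alpha(\ov x,\ov y)$ and
$\beta(\ov z,\ov y)$ be conjunctions of $\Pi_0$-literals, where
$\ov x,\ov y,\ov z$ are disjoint. If
$\alpha\wedge\beta\models_{\T_0}x_i\approx z_j$, then
$\alpha\wedge\beta\models_{\T_0}x_i\approx t(\ov y)$ for some
$\Pi_0$-term $t(\ov y)$.
\end{description}

\subsection{Local Theory Extensions}

Let $\Pi$ extend $\Pi_0$ by a set $\Sigma$ of function symbols, the
\emph{extension symbols}, and let $\Pi^C$ extend $\Pi$ by a set $C$ of
constants. An \emph{extension term} is a term with root in $\Sigma$. A
ground term or formula is \emph{flat} if all arguments of extension
symbols in it are constants. A non-ground clause is flat if all these
arguments are variables.

Let $\K$ be a set of universally closed $\Pi$-clauses and $G$ a set of
ground $\Pi^C$-clauses. Then $\est(\K,G)$ is the set of ground extension
terms occurring, possibly as subterms, in $\K$ or $G$. For a set $T$ of
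ground terms, $\K[T]$ consists of the instances of clauses of $\K$ all of
whose extension terms lie in $T$. The extension
$\T_0\subseteq\T_0\cup\K$ is \emph{local} \cite{S05} if for every finite
set $G$ of ground $\Pi^C$-clauses
\[
G\models_{\T_0\cup\K}\bot
\quad\text{implies}\quad
G\cup\K[\est(\K,G)]\models_{\T_0}\bot .
\]
The theory $\T_0\cup\UIF_\Sigma$ is $\T_0$ regarded as a $\Pi$-theory, so
we write $\models_{\T_0}$ for its entailment relation too.

\section{General uniform interpolation}\label{sec:gui}

\begin{defi}[\cite{S25}]
Let $\T$ be a $\Pi$-theory, $\phi$ a ground $\Pi^C$-formula,
$\Sigma_s\subseteq\Sigma$ and $C_s\subseteq C$. The \emph{eliminated
symbols} are the symbols of $\Sigma\cup C$ which occur in $\phi$ and are
not in $\Sigma_s\cup C_s$. A ground formula $\psi$ over
$\Pi_0\cup\Sigma_s\cup C_s$ is a \emph{$\T$-general uniform interpolant}
of $\phi$ w.r.t.\ $\Sigma_s\cup C_s$ if
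\begin{itemize}
\item[(i)] $\phi\models_\T\psi$, and
\item[(ii)] $\phi\models_\T\theta$ implies $\psi\models_\T\theta$, for
every ground formula $\theta$ without eliminated symbols.
\end{itemize}
$\T$ \emph{has general uniform interpolation} if such a $\psi$ exists for
all $\phi,\Sigma_s,C_s$.
\end{defi}
Note that $\theta$ may contain functions and constants which do not occur
in $\phi$.

\section{General uniform interpolation in theory extensions}
\label{sec:main}

\subsection{(I) Eliminating function symbols in local extensions}
\label{sec:fun}

In this subsection $\T_0$ has quantifier elimination and $\T=\T_0\cup\K$.
Here $\K$ is a finite set of flat clauses, in each of which every variable
occurs below an extension symbol. Thus $\K[T]$ is finite and ground
whenever $T$ is finite.

We fix a finite set $G$ of flat ground clauses and sets $\Sigma_s$, $C_s$
of shared symbols. As in the proof of \cite[Thm.~7]{S25}, $\Sigma_1$
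consists of the extension symbols of $G$ outside $\Sigma_s$, and
$\Sigma_i=\Sigma\setminus(\Sigma_s\cup\Sigma_1)$. The set $\ov C_s$
consists of $C_s$ and of the constants of $C$ which are arguments of
$\Sigma_s$-symbols in $G$.\footnote{We take for granted that no constant
of $\Sigma_1$ is an argument of a $\Sigma_s$-symbol. The algorithm would
keep such a constant, so it would not be eliminated.}
We call $\K$ \emph{separated} if $\K=\K_s\cup\K_1\cup\K_i$, where the
extension symbols of the three parts lie in $\Sigma_s$, $\Sigma_1$ and
$\Sigma_i$, respectively.

\begin{algorithm}[t]
\caption{Function elimination \cite{S25}}\label{alg}
\textbf{Input:} a flat ground formula $\Phi$ over
$\Pi_0\cup\Sigma_s\cup\Sigma_1\cup C$ (in \cite{S25},
$\Phi=G\wedge\K[T]$).
\begin{description}
\item[Step 1] Replace each non-constant extension term $t$ by a fresh
constant $c_t$, its \emph{name}. For any two named terms $f(\ov c)$,
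$f(\ov d)$ add the congruence axiom
$\ov c\approx\ov d\to c_{f(\ov c)}\approx c_{f(\ov d)}$. Call the result
$\Phi_0$.
\item[Step 2] Keep the constants of $\Pi_0\cup\Sigma_s\cup C_s$, and the
names and arguments of the terms with root in $\Sigma_s$. Quantify all
other constants of $\Phi_0$ existentially.
\item[Step 3] Eliminate the quantifiers in $\T_0$.
\item[Step 4] Replace each remaining name $c_t$ by $t$. Output the
resulting formula $\Gamma$.
\end{description}
\end{algorithm}

\begin{lem}\label{lem:alg}
Let $\Gamma$ be the output of Algorithm~\ref{alg} on $\Phi$. Let $E$
consist of $\Sigma_1$ and the constants of $C$ quantified in Step~2. A
model $\A$ of $\T_0$ satisfies $\Gamma$ if and only if some $E$-variant of
$\A$ satisfies $\Phi$.
\end{lem}
\emph{Proof:}
Let a variant $\B$ satisfy $\Phi$. Giving each $c_t$ the value of $t$ in
$\B$ makes $\Phi_0$ true, so $\B\models\Gamma$. As $\Gamma$ contains no
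symbol of $E$, also $\A\models\Gamma$.

Conversely, let $\A\models\Gamma$. Give each kept name $c_t$ the value of
$t$ in $\A$, and choose values for the quantified constants which make
$\Phi_0$ true. Obtain $\B$ from $\A$ by using these values for the
quantified constants in $E$, and by letting $f_\B(\ov c_\B)$ be the value
of $c_{f(\ov c)}$ for each named term $f(\ov c)$ with $f\in\Sigma_1$. The
congruence axioms make this well defined. Every named term $t$ now has the
value of $c_t$. This holds by construction if its root is in $\Sigma_1$,
and otherwise because neither its root nor its arguments were changed.
Hence $\B\models\Phi$. \QED

\medskip\noindent
The next lemma is the only place where locality is used. It says that the
instances of $\K_1$ needed to derive $\theta$ do not depend on $\theta$.

\begin{lem}\label{lem:loc}
Let $\T_0\subseteq\T$ be local, $\K$ separated and $T=\est(\K,G)$. Let
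$\theta$ be a ground formula without $\Sigma_1$-symbols, $H$ a conjunctive
normal form of $\neg\theta$, and $T'=\est(\K,G\cup H)$. If
$G\models_\T\theta$, then
\[
G\wedge\K_1[T]\wedge\K_s[T']\wedge\K_i[T']\models_{\T_0}\theta .
\]
\end{lem}
\emph{Proof:}
Locality applied to $G\cup H$ gives $G\wedge\K[T']\models_{\T_0}\theta$,
so it suffices to show $\K_1[T']\subseteq\K_1[T]$. Every variable of a
clause in $\K_1$ occurs below a $\Sigma_1$-symbol. Hence, in an instance
from $\K_1[T']$, every extension term is a subterm of a term $t\in T'$
with root in $\Sigma_1$. Since $H$ has no $\Sigma_1$-symbols, $t$ occurs in
$\K$ or $G$. So all extension subterms of $t$ lie in $T$. \QED

\begin{thm}[{\cite[Thm.~7]{S25}}]\label{thm:main}
Let $\T_0$, $\K$ and $G$ be as above.
\begin{itemize}
\item[(1)] Let $T\supseteq\est(\K,G)$ be a finite set of flat ground terms
without $\Sigma_i$-symbols, and let $\Gamma_T$ be the output of
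Algorithm~\ref{alg} on $G\wedge\K[T]$. Then $G\models_\T\Gamma_T$.
\item[(2)] Let $\T_0\subseteq\T$ be local, $\K$ separated and
$T=\est(\K,G)$. Then the output $\Gamma$ of Algorithm~\ref{alg} on
$G\wedge\K_s[T]\wedge\K_1[T]$ is a $\T$-general uniform interpolant of $G$
w.r.t.\ $\Sigma_s\cup\ov C_s$.
\end{itemize}
\end{thm}
\emph{Proof:}
In both cases a model of $\T$ and $G$ satisfies the input of the
algorithm, and hence the output, by Lemma~\ref{lem:alg}. This proves (1),
and condition (i) in (2).

In (2), all extension terms of the input lie in $T$, and all its
$C$-constants come from $G$. So $\Gamma$ is a formula over
$\Pi_0\cup\Sigma_s\cup\ov C_s$, and the set $E$ of Lemma~\ref{lem:alg} is
the set of eliminated symbols of $G$. Let $G\models_\T\theta$, where
$\theta$ is ground and has no symbol of $E$. Let $\A$ be a model of $\T$
and $\Gamma$. By Lemma~\ref{lem:alg}, some $E$-variant $\B$ of $\A$
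satisfies $G\wedge\K_1[T]$. No symbol of $E$ occurs in
$\T_0\cup\K_s\cup\K_i$, so $\B$ is still a model of these axioms. By
Lemma~\ref{lem:loc}, $\B\models\theta$. No symbol of $E$ occurs in
$\theta$, so $\A\models\theta$. \QED

\begin{rem}{\em
The structure $\B$ need not be a model of $\K_1$, and we never turn it
into one. This is why partial models and embeddings can be dispensed with.}
\end{rem}

\subsection{(II) Eliminating constants below shared functions}
\label{sec:const}

We now remove all non-shared symbols in the case of uninterpreted
functions. The argument does not depend on Section~\ref{sec:fun}. If the
arguments of a shared function are determined by the shared terms, they
can be replaced by shared terms. If they are not, the following lemma
moves them out of sight of $\theta$.

\begin{lem}\label{lem:avoid}
Let $\T_0$ be convex and have quantifier elimination. Let
$\alpha(\ov x,\ov y)$ be a conjunction of $\Pi_0$-literals such that
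$\alpha(\ov x,\ov a)$ has a solution in a model $\A$ of $\T_0$. Let $V$ be
a set of variables from $\ov x$, each of which takes at least two values on
these solutions. Then for every finite set $F$ of elements of $\A$, some
solution gives all variables in $V$ values outside $F$.
\end{lem}
\emph{Proof:}
Suppose not, and let $\ov b$ list $F$. Then $(\ov a,\ov b)$ satisfies the
formula
\[
\forall\ov x\,\Bigl(\alpha(\ov x,\ov y)\to
\textstyle\bigvee_{u\in V}\bigvee_j u\approx z_j\Bigr),
\]
whose disjunction is nonempty because a solution exists. Eliminate the
quantifiers and pass to disjunctive normal form. Let $\delta(\ov y,\ov z)$
be a disjunct true of $(\ov a,\ov b)$. Then
$\delta\wedge\alpha\models_{\T_0}\bigvee_{u,j}u\approx z_j$. By convexity,
$\delta\wedge\alpha\models_{\T_0}u\approx z_j$ for one pair $u,j$. So $u$
takes only the value $b_j$, a contradiction. \QED

\begin{thm}[{cf.\ \cite[Thm.~10]{S25}}]\label{thm:uif}
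If $\T_0$ is convex, is equality interpolating and has quantifier
elimination, then $\T_0\cup\UIF_\Sigma$ has general uniform interpolation.
\end{thm}
\emph{Proof:}
Fix $\phi$, $\Sigma_s$ and $C_s$, and let $E$ be the set of eliminated
symbols. Call ground terms and formulae over $\Pi_0\cup\Sigma_s\cup C_s$
\emph{shared}. Below, $\theta$ ranges over ground formulae without symbols
of $E$.

\smallskip\noindent\emph{Step 1: Normal form.}
A \emph{constraint} is a formula $S=\alpha(\ov x,\ov p)\wedge D$, where
\begin{itemize}
\item $\alpha(\ov x,\ov y)$ is a conjunction of $\Pi_0$-literals and
$\ov p$ is a tuple of shared terms;
\item $D$ is a finite set of equations $f(\ov u)\approx v$, with
$f\in\Sigma_s\cup(\Sigma\cap E)$ and $\ov u,v$ from $\ov x$;
\item $\alpha\models_{\T_0}\ov u\approx\ov w\to v\approx v'$ whenever
$f(\ov u)\approx v$ and $f(\ov w)\approx v'$ are in $D$.
\end{itemize}
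Replace the constants of $C\cap E$ in $\phi$ by variables. Name all other
subterms by variables, bottom-up, and add their defining equations. Let
$D$ be the set of defining equations of extension terms. Add the
congruence axioms for $D$, and put everything except $D$ into disjunctive
normal form. This yields constraints $S_1,\dots,S_k$ such that
$\exists\ov x\,\bigvee_jS_j$ is equivalent to $\phi$ with the constants of
$C\cap E$ existentially quantified. Hence $\phi\models_{\T_0}\theta$ if and
only if $S_j\models_{\T_0}\theta$ for all $j$.

It therefore suffices to find, for every constraint $S$, a shared formula
$U(S)$ with
\[
\text{(a)}\ \ S\models_{\T_0}U(S),\qquad\quad
\text{(b)}\ \ S\models_{\T_0}\theta\ \text{ implies }\
U(S)\models_{\T_0}\theta .
\]
Then $\bigvee_jU(S_j)$ is the required interpolant. Let $D_s$ be the set of
equations in $D$ with $f\in\Sigma_s$. We use induction on $|D_s|$.

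\smallskip\noindent\emph{Step 2: Definition of $U(S)$.}
For an equation $d=(f(\ov u)\approx v)$ in $D_s$ put
\[
\Det_d(\ov y):=\forall\ov x,\ov x'\,
\bigl(\alpha(\ov x,\ov y)\wedge\alpha(\ov x',\ov y)\to
\ov u\approx\ov u'\bigr),
\]
where $\ov x'$ is a copy of $\ov x$ and $\ov u'$ the corresponding copy of
$\ov u$. By quantifier elimination, $\Det_d$ is equivalent to the
disjunction of a finite set $\Delta_d$ of conjunctions of literals. Each
$\delta\in\Delta_d$ satisfies
$\delta(\ov y)\wedge\alpha(\ov x,\ov y)\wedge\alpha(\ov x',\ov y)
\models_{\T_0}\ov u\approx\ov u'$. Apply equality interpolation to each
component, and then substitute $\ov x$ for $\ov x'$. This gives
$\Pi_0$-terms $\ov t(\ov y)$ with
$\delta\wedge\alpha\models_{\T_0}\ov u\approx\ov t(\ov y)$. So
$S\wedge\delta(\ov p)$ is equivalent modulo $\T_0$ to
\[
S_{d,\delta}:=\alpha(\ov x,\ov p)\wedge\delta(\ov p)\wedge
v\approx f(\ov t(\ov p))\wedge(D\setminus\{d\}).
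\]
The term $f(\ov t(\ov p))$ is shared and can be appended to $\ov p$. Thus
$S_{d,\delta}$ is a constraint with smaller $D_s$. Let $\gamma(\ov y)$ be a
quantifier-free equivalent of
$(\exists\ov x\,\alpha)\wedge\bigwedge_{d\in D_s}\neg\Det_d$, and set
\[
U(S):=\gamma(\ov p)\ \vee
\bigvee_{d\in D_s}\ \bigvee_{\delta\in\Delta_d}U(S_{d,\delta}).
\]
For $D_s=\emptyset$ this is just $\gamma(\ov p)$.

\smallskip\noindent\emph{Step 3: Proof of (a).}
Whenever $S$ holds, either $\gamma(\ov p)$ holds, or $\delta(\ov p)$ holds
for some $d$ and some $\delta\in\Delta_d$. In the second case
$S_{d,\delta}$ holds, and so does $U(S_{d,\delta})$ by induction.

\smallskip\noindent\emph{Step 4: Proof of (b).}
Let $S\models_{\T_0}\theta$. Each $S_{d,\delta}$ entails $S$, so
$U(S_{d,\delta})\models_{\T_0}\theta$ by induction. It remains to show that
a model $\A$ of $\T_0$ and $\gamma(\ov p)$ satisfies $\theta$.

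Let $F$ be the finite set of values in $\A$ of the subterms of $\theta$ and
$\ov p$. Since $\gamma(\ov p)$ holds, $\alpha(\ov x,\ov p)$ has solutions,
and each equation in $D_s$ has an argument which takes at least two values
on them. By Lemma~\ref{lem:avoid} there is a solution $\sigma$ which sends
an argument of each equation in $D_s$ outside $F$. Obtain $\B$ from $\A$ by
setting $f_\B(\sigma(\ov u)):=\sigma(v)$ for every equation
$f(\ov u)\approx v$ in $D$. This is well defined by the third condition on
constraints.

Only functions in $E$ and in $\Sigma_s$ were changed, the latter only at
tuples with an entry outside $F$. By induction on terms, all subterms of
$\theta$ and $\ov p$ therefore have the same values in $\B$ as in $\A$. So
$\sigma$ satisfies $S$ in the $\T_0$-model $\B$. It follows that
$\B\models\theta$, and hence $\A\models\theta$. \QED

\medskip\noindent
The interpolant can be computed as soon as quantifier elimination and
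equality interpolation in $\T_0$ are effective.

\begin{ex}
Let $\T_0$ be linear real arithmetic. We eliminate $e$ from
$a\le e\wedge e\le b\wedge f(e)\approx e$. We may take
$\alpha=(y_1\le x\wedge x\le y_2)$, $\ov p=(a,b)$ and the single equation
$d=(f(x)\approx x)$. Then $\Det_d$ is equivalent to $y_2\le y_1$, the term
$t$ is $y_1$, and $\gamma$ is $y_1<y_2$. The recursive call eliminates $x$
from $a\le x\wedge x\le b\wedge b\le a\wedge x\approx f(a)$. The result is
$a<b\vee(a\approx b\wedge f(a)\approx a)$.
\end{ex}

\noindent
Lemma~\ref{lem:loc} carries Theorem~\ref{thm:uif} over to extensions with
axioms.

\begin{cor}\label{cor}
Let $\T_0$ be as in Theorem~\ref{thm:uif}, and $\K$, $G$, $T$ as in
Theorem~\ref{thm:main}(2). Suppose that the set $N$ of all ground instances
of $\K_s$ is finite, and that its symbols outside $\Pi_0\cup\Sigma_s$ occur
in $G$. Then $G$ has a $\T$-general uniform interpolant w.r.t.\
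$\Sigma_s\cup C_s$, namely any $\T_0\cup\UIF_\Sigma$-general uniform
interpolant $\psi$ of $\Phi=G\wedge\K_1[T]\wedge N$.
\end{cor}
\emph{Proof:}
The formulae $\Phi$ and $G$ have the same eliminated symbols, and
$G\models_\T\Phi\models_\T\psi$. Let $G\models_\T\theta$, where $\theta$
has no eliminated symbols. By Lemma~\ref{lem:loc},
$\Phi\models_{\T_0}\K_i[T']\to\theta$. The clauses in $\K_i[T']$ are
obtained from $\K_i$ by substituting subterms of $\theta$ or $\K_i$, so
they have no eliminated symbols either. Hence
$\psi\models_{\T_0}\K_i[T']\to\theta$, and so $\psi\models_\T\theta$. \QED

\medskip\noindent
The hypothesis on $N$ holds if $\K_s=\emptyset$. It also holds in the
many-sorted setting of \cite[Thm.~14]{S25}, where the arguments of shared
functions can only be constants, provided that the constants of these
sorts are those occurring in $G$ (as in \cite[Ex.~5]{S25}).

\section{Conclusions}\label{sec:concl}

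We reproved the correctness of symbol elimination for general uniform
interpolation in local extensions, and the existence of general uniform
interpolants in extensions with uninterpreted functions. In both cases it
was enough to fix a consequence $\theta$ and to change a model in places
which $\theta$ does not see. For the first theorem, locality shows that
these changes need to respect only finitely many instances of $\K_1$, known
in advance. For the second, convexity leaves room for the changes. The
results of \cite[Sect.~6]{S25} on definable functions were not considered
here.

\begin{thebibliography}{11}

\bibitem{Ack}
W.~Ackermann.
\newblock {\em Solvable Cases of the Decision Problem}.
\newblock North-Holland, 1954.

\bibitem{CGGMR21}
D.~Calvanese, S.~Ghilardi, A.~Gianola, M.~Montali, and A.~Rivkin.
\newblock Model completeness, uniform interpolants and superposition
calculus.
\newblock {\em J. Autom. Reason.}, 65(7):941--969, 2021.

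\bibitem{CGGMR22}
D.~Calvanese, S.~Ghilardi, A.~Gianola, M.~Montali, and A.~Rivkin.
\newblock Combination of uniform interpolants via {Beth} definability.
\newblock {\em J. Autom. Reason.}, 66(3):409--435, 2022.
\newblock See also arXiv:1911.07774.

\bibitem{GGK}
S.~Ghilardi, A.~Gianola, and D.~Kapur.
\newblock Uniform interpolants in {EUF}: algorithms using
{DAG}-representations.
\newblock {\em Log. Methods Comput. Sci.}, 18(2), 2022.

\bibitem{GM}
S.~Gulwani and M.~Musuvathi.
\newblock Cover algorithms and their combination.
\newblock In {\em ESOP 2008}, LNCS 4960, pages 193--207. Springer, 2008.

\bibitem{S05}
V.~Sofronie-Stokkermans.
\newblock Hierarchic reasoning in local theory extensions.
\newblock In {\em CADE-20}, LNCS 3632, pages 219--234. Springer, 2005.

\bibitem{S08}
V.~Sofronie-Stokkermans.
\newblock Interpolation in local theory extensions.
\newblock {\em Log. Methods Comput. Sci.}, 4(4), 2008.

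\bibitem{S18}
V.~Sofronie-Stokkermans.
\newblock On interpolation and symbol elimination in theory extensions.
\newblock {\em Log. Methods Comput. Sci.}, 14(3), 2018.

\bibitem{S25}
V.~Sofronie-Stokkermans.
\newblock On symbol elimination and uniform interpolation in theory
extensions.
\newblock arXiv:2506.01664, 2025. Extended version of a paper at CADE-30.

\bibitem{S26}
V.~Sofronie-Stokkermans.
\newblock On constructing most general solutions for parametric constraints
(extended preprint).
\newblock arXiv:2607.08582, 2026.

\bibitem{Win}
P.~M. Winkler.
\newblock Model-completeness and {Skolem} expansions.
\newblock In {\em Model Theory and Algebra}, Lecture Notes in Mathematics
498, pages 408--463. Springer, 1975.

\end{thebibliography}
\end{document}
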